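\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\cyc}{\operatorname{cyc}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Inf}{\operatorname{Inf}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}

\title{The Approximation Threshold for Cayley Rank Aggregation\\ and for Genome Medians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given $m$ rankings of $n$ items, the $1$-median problem asks for a ranking whose total distance to them is smallest. In every metric, the best input is a $2$-approximation. Better factors are known for the Hamming, footrule, Kendall-tau and Ulam distances, and Carmel, Das and Nguyen recently obtained such factors from a single framework.

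We show that the factor $2$ cannot be improved for the Cayley distance, which counts swaps of arbitrary pairs of items. Assuming the Unique Games Conjecture, a $(2-\eps)$-approximation is NP-hard for every $\eps>0$. The same threshold holds for the median problems of comparative genomics under signed reversals, double-cut-and-join operations and block interchanges, and for all four center problems. Without the conjecture, we prove NP-hardness within $4/3-\eps$. To our knowledge, nothing stronger than APX-hardness was known for these median problems.

All four distances are governed by the number of cycles in a union of two perfect matchings. The usual analysis of Unique Games reductions controls only the cycles formed by a common edge. Our main tool is a compression argument that extends this control to cycles of every length.
\end{abstract}

\section{Introduction}

Rank aggregation turns many conflicting orderings of the same items into one representative ordering. It originates in voting and is now a standard task in search and statistics~\cite{DKNS,Dia}. In its median form, one fixes a metric on permutations and minimizes the sum of the distances to the inputs. The triangle inequality shows that some input is a $(2-2/m)$-approximate median, where $m$ is the number of inputs. The first question about any metric is therefore whether an efficient algorithm can keep the ratio bounded away from $2$.

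For several metrics the answer is yes. Hamming and footrule medians reduce to bipartite matching, and the Kendall-tau median has an approximation scheme~\cite{KS}. For the Ulam distance, Chakraborty, Das and Krauthgamer~\cite{CDK21,CDK23} went below $2$, while an approximation scheme has since been ruled out unless $\mathrm{P}=\mathrm{NP}$~\cite{ACC}. Carmel, Das and Nguyen~\cite{CDN} treat these four metrics by one principle: when no input is a good median, a good median can be computed from a constant number of inputs. They suggest that the principle may reach other metric spaces in which no factor below $2$ is known.

One classical metric on rankings is missing from this list. The \emph{Cayley distance}~\cite{Dia} counts the swaps of two items, not necessarily adjacent, needed to turn one ranking into another. Its median is the maximum likelihood estimate of the central ranking in the corresponding Mallows model~\cite{FV}. Exact computation is NP-hard, both for the median~\cite{CLM} and for the center~\cite{Pop}.

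Closely related metrics are central in comparative genomics, where a genome is an ordering of genes and a median of several genomes models their common ancestor~\cite{SSK}. Caprara~\cite{Cap} related the \emph{reversal median} to the problem of finding a perfect matching that forms many cycles with given perfect matchings, and proved APX-hardness. The median under \emph{double-cut-and-join} (DCJ) operations is also NP-hard~\cite{TZS}. For these problems we know of no polynomial-time algorithm whose ratio stays below $2$ as $m$ grows. This paper explains why.

\subsection{Problem formulation and preliminaries}

Let $(\mathcal X,\dist)$ be a metric space and $p_1,\dots,p_m\in\mathcal X$, with repetitions allowed. The \emph{$1$-median} problem minimizes $\frac1m\sum_i\dist(x,p_i)$ over all $x\in\mathcal X$. The \emph{$1$-center} problem minimizes $\max_i\dist(x,p_i)$.

If $X$ and $Y$ are perfect matchings on the same $2n$ points, the multigraph $X\cup Y$ consists of alternating cycles. We write $\cyc(X,Y)$ for their number. The \emph{length} of a cycle is its number of $X$-edges, so a common edge is a cycle of length one. We call such a cycle \emph{trivial}.

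\paragraph{Cayley distance.} A ranking is a perfect matching between a set $A$ of $n$ positions and a set $B$ of $n$ items. Cayley's formula gives $\dist_C(X,Y)=n-\cyc(X,Y)$.

\paragraph{DCJ distance.} Each of $n$ genes has a tail and a head. A genome with circular chromosomes is a perfect matching on these $2n$ points, whose edges are called \emph{adjacencies}. A DCJ operation replaces two adjacencies by two others on the same four points, and $\dist_{DCJ}(X,Y)=n-\cyc(X,Y)$~\cite{YAF}.

\paragraph{Reversal distance.} A signed permutation $p$ is a linear order of the genes, each with an orientation. A reversal flips an interval, including the orientations in it. Add a frame point at each end of $p$, and let $J(p)$ be the perfect matching on $2n+2$ points formed by the $n+1$ adjacencies of $p$. The \emph{span} of a cycle of $J(p)\cup J(q)$ is the smallest interval of $p$ containing its points. Let $h(p,q)$ be the largest number of nontrivial cycles with pairwise disjoint spans. Then
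\begin{equation}\label{eq:rev}
 n+1-\cyc(J(p),J(q))\ \le\ \dist_R(p,q)\ \le\ n+3-\cyc(J(p),J(q))+h(p,q).
\end{equation}
This follows from the theorem of Hannenhalli and Pevzner~\cite{HP}: the distance exceeds the left side by the number of \emph{hurdles}, plus $0$ or $1$. Every hurdle contains a nontrivial cycle, and all hurdles but at most one occupy pairwise disjoint intervals.

\paragraph{Block-interchange distance.} A block interchange exchanges two disjoint intervals of an unsigned permutation. Orienting all genes positively, Christie's formula~\cite{Chr} reads
\begin{equation}\label{eq:bi}
 \dist_{BI}(p,q)=\tfrac12\bigl(n+1-\cyc(J(p),J(q))\bigr).
\end{equation}

\paragraph{Unique Games.} A unique game has a bipartite graph with sides $W$ and $U$, regular on the side $W$, an alphabet $[L]$, and a bijection $\theta_{wu}$ of $[L]$ for each edge. A labeling $\ell$ satisfies the edge $wu$ if $\ell(u)=\theta_{wu}(\ell(w))$. The \emph{value} is the largest fraction of edges that a labeling satisfies. The \emph{star value} is the largest probability that a labeling satisfies both $wu$ and $wu'$, where $w\in W$ is uniform and $u,u'$ are independent uniform neighbors of $w$.

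The Unique Games Conjecture (UGC)~\cite{Kho} asserts that for every $\delta>0$ there is an $L$ for which it is NP-hard to distinguish value at least $1-\delta$ from value at most $\delta$. Regularity may be assumed~\cite{KR}. Note that value at least $1-\delta$ implies star value at least $1-2\delta$. Our unconditional results use the following consequence of the $2$-to-$2$ Games Theorem~\cite{KMS}.

\begin{theorem}[Bhangale and Khot~\cite{BK}]\label{thm:bk}
For every $\delta>0$ there is an $L$ for which it is NP-hard to distinguish the following cases. Either some labeling satisfies all edges at a $(1/2-\delta)$-fraction of the vertices of $W$, so that the star value is at least $1/2-\delta$, or the value is at most $\delta$.
\end{theorem}

\subsection{Our contribution}

We determine the approximation threshold for all four distances under the UGC.

\begin{theorem}\label{thm:main}
Assume the UGC. For every $\eps>0$, it is NP-hard to approximate the $1$-median within a factor $2-\eps$ under each of the Cayley, DCJ, signed reversal and block-interchange distances. The same holds for the $1$-center.
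\end{theorem}

The four distances are computable in polynomial time, so returning the best input matches this bound for both objectives. The reduction itself is deterministic and uses no conjecture. Applied to Theorem~\ref{thm:bk}, it gives the following.

\begin{theorem}\label{thm:uncond}
For every $\eps>0$, it is NP-hard to approximate the $1$-median, and the $1$-center, within a factor $4/3-\eps$ under each of the same four distances.
\end{theorem}

Theorem~\ref{thm:main} marks a limit of the framework of~\cite{CDN}. There, a polynomial-time local algorithm with their metric-specific Property~2 yields a randomized approximation with ratio bounded away from $2$. Under the UGC, our four metrics therefore have no such local algorithm unless $\mathrm{NP}\subseteq\mathrm{BPP}$. The theorem also separates two metrics that are always within a factor $2$ of each other. The Hamming median can be found exactly, whereas the Cayley median admits only the trivial approximation.

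Our instances have polynomially many inputs. We do not determine the best ratio for a fixed number of inputs, such as three.

\subsection{Technical overview}

\paragraph{The gap.} In a yes-instance, some matching $X$ forms about $n/2$ cycles of length two with every input, so all its distances are about $n/2$. In a no-instance, every $X$ forms only $\eps n$ cycles with an average input, so its cost is about $n$.

To see where cycles of length two come from, take two disjoint sets of $2f$ points, called \emph{fibers}, and let an input join them by a bijection $g$. If $X$ induces perfect matchings $Y$ and $Y'$ inside the fibers, then the fibers carry $\cyc(gY,Y')$ cycles. This number is $f$ exactly when $gY=Y'$, which is a unique constraint.

\paragraph{Why the standard analysis is not enough.} The soundness of a unique game says that $gY$ and $Y'$ have few common edges. They may still form many cycles. For instance, on $\mathbb Z_f$ with $f$ odd, the reflection $a\mapsto-a$ agrees with each translation in just one point, but forms more than $f/2$ cycles with every translation. So a reduction from linear equations, with translations as labels, is defeated by reflections. To reach the factor $2$ we must exclude cycles of every bounded length.

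\paragraph{Short cycles imply compression.} We use the long code test of Khot, Kindler, Mossel and O'Donnell~\cite{KKMO}, folded over a product of two full symmetric groups. Its two answers are independent samples from a common random distribution $\nu$. The Majority Is Stablest theorem~\cite{MOO} shows that a constant fraction of a sample $Y$ cannot be described with $o(f\log f)$ bits, even given $\nu$.

We show that many short cycles would supply such a description. Reveal $Y$ on a sparse random set of points, and draw a constant number of further samples. If a short cycle has only one unrevealed edge of $Y$, that edge is recovered from the indices of the samples involved, which take $O(1)$ bits. This requires the cycles through a point to be nearly disjoint, which can fail. We handle this by considering the shortest alternating walks whose endpoints are predictable. Recovering edges from a sparse subset through short relations is reminiscent of arguments on the cost of measured equivalence relations~\cite{Gab}, though we use no result from that theory.

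\paragraph{Medians that ignore the fibers.} A median may contain edges between different fibers. We give each variable many fibers and let the inputs pair them at random. A short walk that leaves one fiber of a pair then almost never reaches the other. The walks that come back define a random label for the fiber, nearly independent of the constraint applied to it. Thus an arbitrary median yields a randomized labeling.

\paragraph{Organization.} Section~\ref{sec:frame} states the two reductions and combines them. Section~\ref{sec:comp} proves the compression lemma, and Section~\ref{sec:game} uses it to analyze the first reduction. Section~\ref{sec:med} gives the second reduction. Section~\ref{sec:metrics} treats the four distances and proves Theorems~\ref{thm:main} and~\ref{thm:uncond}.

\section{General Framework}\label{sec:frame}

Let $\Sigma=\Sigma^+\sqcup\Sigma^-$ with $|\Sigma^+|=|\Sigma^-|=f$, and let $G=\Sym(\Sigma^+)\times\Sym(\Sigma^-)$. Let $\M$ be the set of all perfect matchings on $\Sigma$. The group $G$ acts on $\M$ and preserves $\cyc$. A matching is \emph{crossing} if all its edges join $\Sigma^+$ to $\Sigma^-$.

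A \emph{cycle game of width $f$} consists of variables and a nonempty list $E$ of constraints $(x,y,g)$, where $x,y$ are variables and $g\in G$. A \emph{labeling} assigns $Y_x\in\M$ to each variable $x$, and satisfies $(x,y,g)$ if $gY_x=Y_y$. A \emph{mixed labeling} assigns to each variable a distribution $\nu_x$ on $\M$. Its \emph{payoff} is
\[
 \frac1{|E|}\sum_{(x,y,g)\in E}\ \E_{Y\sim\nu_x,\,Y'\sim\nu_y}\frac{\cyc(gY,Y')}{f},
\]
where $Y$ and $Y'$ are independent, even if $x=y$.

\begin{lemma}\label{lem:game}
For every $\eps>0$ there are $f$ and $\delta>0$ such that, for every fixed $L$, a polynomial-time algorithm maps unique games over $[L]$ to cycle games of width $f$ with the following properties.
\begin{enumerate}
\item If the star value is at least $c$, some labeling by crossing matchings satisfies at least a $(c-\eps)$-fraction of the constraints.
\item If the value is at most $\delta$, every mixed labeling has payoff at most $\eps$.
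\end{enumerate}
\end{lemma}

Suppose that disjoint sets $A,B$ of size $n$ are divided among $K$ \emph{layers}, each with $n/K$ points of $A$ and $n/K$ points of $B$. A perfect matching on $A\cup B$ is \emph{layered} if every edge joins a point of $A$ to a point of $B$ in the same layer. Layers are needed only for reversals and block interchanges.

\begin{lemma}\label{lem:med}
For all fixed $f$, $K$ and $\eps>0$, a polynomial-time algorithm maps a cycle game of width $f$ to sets $A,B$ of size $n$ with $K$ layers and layered matchings $\pi_1,\dots,\pi_m$ with the following properties.
\begin{enumerate}
\item If a labeling by crossing matchings satisfies a $c$-fraction of the constraints, some layered $X$ has $\cyc(X,\pi_i)\ge cn/2$ for all $i$.
\item If every mixed labeling has payoff at most $\eps$, then every perfect matching $X$ on $A\cup B$, layered or not, has $\frac1m\sum_i\cyc(X,\pi_i)\le5\eps n$.
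\end{enumerate}
\end{lemma}

Applying both lemmas with $\eps/5$ in place of $\eps$ gives the gap from which all our results follow.

\begin{theorem}\label{thm:gap}
For all $K$ and $\eps>0$ there is a $\delta>0$ such that, for every fixed $L$, a polynomial-time algorithm maps a unique game over $[L]$ to layered matchings $\pi_1,\dots,\pi_m$ on $2n$ points with $K$ layers, such that:
\begin{enumerate}
\item if the star value is at least $c$, some layered $X$ has $\cyc(X,\pi_i)\ge(c/2-\eps)n$ for all $i$;
\item if the value is at most $\delta$, every perfect matching $X$ has $\frac1m\sum_i\cyc(X,\pi_i)\le\eps n$.
\end{enumerate}
\end{theorem}

\section{From Few Common Edges to Few Cycles}\label{sec:comp}

A \emph{$t$-matching} is a set of $t$ disjoint pairs in $\Sigma$. For a distribution $\nu$ on $\M$ and a $t$-matching $\varphi$, write $\nu(\varphi)=\Pr_{Y\sim\nu}[\varphi\subseteq Y]$.

\begin{lemma}[Compression lemma]\label{lem:comp}
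For all $\eta,\eps\in(0,1)$ and all sufficiently large $f$ the following holds. Let $\nu$ be a random distribution on $\M$ such that
\begin{equation}\label{eq:hyp}
 \E\sum_{\varphi\ \text{a $t$-matching}}\nu(\varphi)^2\ \le\ 2\binom ft\Bigl(\frac2f\Bigr)^{\eta t}
 \qquad\text{for all }1\le t\le f/4.
\end{equation}
If, given $\nu$, the matchings $Y,Y'$ are independent with law $\nu$, then $\E\cyc(Y,Y')\le\eps f$.
\end{lemma}

\begin{proof}
Suppose that there is a sequence of counterexamples with $f\to\infty$. All asymptotic notation refers to this sequence. All matchings sampled below are independent with law $\nu$, given $\nu$. We view them as involutions of $\Sigma$, and $a$ denotes an independent uniform point of $\Sigma$.

\paragraph{Short lists fail.} Let $t\le f/4$, and let $\mathcal L$ be a random set of at most $\Lambda$ $t$-matchings that is independent of $Y$ given $\nu$. By the Cauchy--Schwarz inequality and~\eqref{eq:hyp},
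\begin{equation}\label{eq:list}
 \Pr[\,Y\text{ contains a member of }\mathcal L\,]\le\E\sum_{\varphi\in\mathcal L}\nu(\varphi)
 \le\Bigl(\Lambda\,2^{f+1}(2/f)^{\eta t}\Bigr)^{1/2}.
\end{equation}

\paragraph{Predictability of walks.} For a further sample $Z$ put $\tau=Z\circ Y$, and define
\[
 P_i(b,b')=\Pr[\tau^i(b)=b'\mid\nu,Y],\qquad q_i=\E\sum_{b'\in\Sigma}P_i(a,b')^2 .
\]
Thus $q_i$ is the probability that two independent choices of $Z$, with the same $Y$ and $a$, give the same point $\tau^i(a)$. Suppose that a pair of random points $(b,b')$ is independent of $Z$ given $(\nu,Y)$, and that $b$ is uniform given $(\nu,Y)$. Then
\begin{equation}\label{eq:spread}
 \Pr[\tau^i(b)=b']\le\E\max_{b''}P_i(b,b'')\le\sqrt{q_i}.
\end{equation}
A cycle of length $i$ in $Y\cup Z$ has $2i$ points, each fixed by $\tau^i$. There are at most $f/k$ cycles longer than $k$. Taking $b=b'=a$ in~\eqref{eq:spread}, we obtain
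\[
 \E\cyc(Y,Z)/f\le 1/k+\sum_{i\le k}\sqrt{q_i}\qquad\text{for every }k.
\]
So we reach a contradiction once we show that $q_i=o(1)$ for every fixed $i$.

We use induction on $i$. The number $q_1$ is the expected number of common edges of two samples, divided by $f$. By~\eqref{eq:hyp} with $t=1$, it is at most $2(2/f)^\eta=o(1)$. Now let $i\ge2$ and assume $q_1,\dots,q_{i-1}=o(1)$. Suppose for a contradiction that $q_i\ge\alpha$ along a subsequence, for a constant $\alpha\in(0,1]$, and pass to that subsequence.

\paragraph{Trials.} Put $\beta=\eta\alpha/36$, and fix a constant $M$ with $(1-\alpha\beta^{2i}/2)^M\le1/4$. Let $R\subseteq\Sigma$ contain each point with probability $\beta$, independently of everything else. For each \emph{trial} $r\in[M]$ draw two samples $Z_r,Z'_r$, and put $\tau_r=Z_r\circ Y$ and $\sigma_r=Z'_r\circ Y$.

For $b\in\Sigma$ write $b_r=\tau_r^{-1}(b)$. Say that trial $r$ \emph{closes} at $b$ if $\tau_r^i(b_r)=\sigma_r^i(b_r)$, and let
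\[
 Q_r(b)=\{\tau_r^j(b):1\le j\le i-2\}\ \cup\ \{\sigma_r^j(b_r):1\le j\le i-1\}.
\]
Call $b$ \emph{recoverable} if some trial $r$ closes at $b$ and has $Q_r(b)\subseteq R$.

Given such an $r$, we can compute $Y(b)$ from $b$, $Z_r$, $Z'_r$ and the restriction $Y|_R$, as follows. Since $Y(b_r)=Z_r(b)$, we know $\sigma_r(b_r)=Z'_r(Z_r(b))$. The points $\sigma_r^j(b_r)$ with $1\le j\le i-1$ lie in $R$, so we can walk forward to
\[
 \sigma_r^i(b_r)=\tau_r^i(b_r)=\tau_r^{i-1}(b).
\]
We then walk backward, for $j=i-2,\dots,0$. Knowing $\tau_r^{j+1}(b)$, we know $Y(\tau_r^j(b))=Z_r(\tau_r^{j+1}(b))$. If $j\ge1$, then $\tau_r^j(b)$ is the unique point of $R$ with this image under $Y$. If $j=0$, we have found $Y(b)$.

\paragraph{Many points are recoverable.} We first check that $Q_1(a),\dots,Q_M(a)$ are pairwise disjoint with probability $1-o(1)$. Let $r\ne r'$, and let $b'$ be one of the listed points of $Q_{r'}(a)$. Given $(\nu,Y)$, the pair $(a,b')$ is independent of $Z_r$. Likewise $(a_r,b')$ is independent of $Z'_r$, and $a_r$ is uniform. By~\eqref{eq:spread}, each of the events $\tau_r^j(a)=b'$ and $\sigma_r^j(a_r)=b'$ has probability at most $\sqrt{q_j}$. This is $o(1)$ because $j<i$, and there are only $O(1)$ such events.

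Given $(\nu,Y,a)$, the trials close at $a$ independently, with a common probability $\omega$. The point $a_r$ is uniform given all the matchings, so $\E\omega=q_i\ge\alpha$. Hence $\Pr[\omega\ge\alpha/2]\ge\alpha/2$. When the sets $Q_r(a)$ are disjoint, the events $Q_r(a)\subseteq R$ are independent over the choice of $R$, and each has probability at least $\beta^{2i}$. Therefore
\[
 \Pr[a\text{ is not recoverable}]\le\E(1-\omega\beta^{2i})^M+o(1)\le1-\tfrac34\cdot\tfrac\alpha2+o(1).
\]
For large $f$, the expected fraction of recoverable points is thus at least $\alpha/3$. So with probability at least $\alpha/6$, this fraction is at least $\alpha/6$. In that case the recoverable points lie on at least $t:=\lfloor\alpha f/6\rfloor$ edges of $Y$. Also $|R|\le3\beta f$ with probability $1-o(1)$.

\paragraph{A short list succeeds.} Fix $R$ with $|R|\le3\beta f$, and fix all $Z_r,Z'_r$. A \emph{description} consists of a map $R\to\Sigma$ and, for each point of $\Sigma$, either a trial index or a blank. Given a description, treat the map as $Y|_R$ and run the recovery procedure at all nonblank points. If this succeeds and yields a matching with at least $t$ edges, put its first $t$ edges, in a fixed order, into $\mathcal L$. If $|R|>3\beta f$, let $\mathcal L$ be empty.

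The list $\mathcal L$ is independent of $Y$ given $\nu$, and its size is at most $\Lambda=(2f)^{3\beta f}(M+1)^{2f}$. We have shown that $Y$ contains a member of $\mathcal L$ with probability at least $\alpha/6-o(1)$. On the other hand,
\[
 \Lambda\,2^{f+1}(2/f)^{\eta t}=f^{(3\beta-\eta\alpha/6)f}\,2^{O(f)}=f^{-\eta\alpha f/12}\,2^{O(f)}=o(1).
\]
This contradicts~\eqref{eq:list} and completes the induction.
\end{proof}

\section{Hardness of Cycle Games}\label{sec:game}

In this section we prove Lemma~\ref{lem:game}. The test and the decoding follow~\cite{KKMO}. The difference is that we track all partial matchings at once, so that Lemma~\ref{lem:comp} applies.

\subsection{Noise stability}

Give $G^L$ the uniform measure. A \emph{$\rho$-correlated copy} $z'$ of $z\in G^L$ keeps each coordinate with probability $\rho$ and otherwise resamples it uniformly. Put $T_\rho h(z)=\E h(z')$. We write $\Inf^{\le d}_l(h)$ for the degree-$d$ influence of coordinate $l$, as in~\cite{MOO}. It is a convex function of $h$. For $h:G^L\to[0,1]$, each of these influences is at most $1$, and their sum over $l$ is at most $d$.

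\begin{theorem}[Mossel, O'Donnell and Oleszkiewicz~\cite{MOO}]\label{thm:moo}
For every finite set $G$, $\rho\in(0,1)$ and $\xi>0$, there are $d$ and $\kappa>0$ such that the following holds for all $L$. If $h:G^L\to[0,1]$ has mean $\mu$ and $\Inf_l^{\le d}(h)\le\kappa$ for all $l$, then
\[
 \E[h\cdot T_\rho h]\le\mu^{2/(1+\rho)}+\xi .
\]
\end{theorem}

The bound in~\cite{MOO} is the noise stability of a Gaussian halfspace of measure $\mu$, plus $\xi$. That stability is at most $\mu^{2/(1+\rho)}$ by Gaussian hypercontractivity.

\subsection{Construction and completeness}

We may assume that $1/\eps$ is an integer. Let $\eta=\eps/2$, and let $f\ge4$ be large enough for Lemma~\ref{lem:comp} with parameters $\eta$ and $\eps/2$.

The variables are the pairs $(u,x)$ with $u\in U$, $x\in G^L$ and $x_1=\mathrm{id}$. The group $G$ acts on $G^L$ by left multiplication in every coordinate. A labeling defines tables
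\[
 F_u(x)=x_1\,Y_{(u,\,x_1^{-1}x)}\in\M\qquad(x\in G^L),
\]
which satisfy $F_u(gx)=gF_u(x)$. For a mixed labeling, $F_u(x)$ is random and the same identity holds in law. For an edge $wu$ and $z\in G^L$, define $z^{wu}$ by $(z^{wu})_{\theta_{wu}(l)}=z_l$. A constraint is sampled as follows.
\begin{enumerate}
\item Choose $w\in W$ and $z\in G^L$ uniformly.
\item Independently choose two uniform neighbors $u,u'$ of $w$ and two $(1-\eta)$-correlated copies $z',z''$ of $z$.
\item Put $x=(z')^{wu}$ and $y=(z'')^{wu'}$, and output $\bigl((u,x_1^{-1}x),\,(u',y_1^{-1}y),\,y_1^{-1}x_1\bigr)$.
\end{enumerate}
This constraint is satisfied exactly when $F_u(x)=F_{u'}(y)$, and its number of cycles is $\cyc(F_u(x),F_{u'}(y))$. Since $f$, $L$ and $\eta$ are constants, listing the outcomes with multiplicities proportional to their probabilities gives a cycle game of polynomial size.

For completeness, let $\ell$ be a labeling of star value at least $c$. Fix a crossing matching $Y_0$ and label $(u,x)$ by $x_{\ell(u)}Y_0$, which is crossing. Then $F_u(x)=x_{\ell(u)}Y_0$ for all $x\in G^L$. If $\ell$ satisfies $wu$ and $wu'$, and coordinate $\ell(w)$ is kept in both $z'$ and $z''$, both answers equal $z_{\ell(w)}Y_0$. This has probability at least $c-2\eta=c-\eps$.

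\subsection{Soundness}

Fix a mixed labeling. Let $\Phi$ be the set of all $t$-matchings with $1\le t\le f/4$. For $\varphi\in\Phi$ define
\[
 h_{u,\varphi}(x)=\Pr[\varphi\subseteq F_u(x)],\qquad
 h_{w,\varphi}(z)=\E_{u\sim w}\,h_{u,\varphi}(z^{wu}),\qquad
 \mu_{w,\varphi}=\E_z\,h_{w,\varphi}(z).
\]
Given $(w,z)$, the two answers of the test are independent with a common law $\nu_{w,z}$, and $\nu_{w,z}(\varphi)=T_{1-\eta}h_{w,\varphi}(z)$.

We claim that, with $\varphi$ ranging over the $t$-matchings,
\begin{equation}\label{eq:mu}
 \sum_\varphi\mu_{w,\varphi}=\binom ft\qquad\text{and}\qquad\mu_{w,\varphi}\le(2/f)^t.
\end{equation}
The equality holds because every $Y\in\M$ has $f$ edges. For the inequality, the identity $F_u(gx)=gF_u(x)$ shows that the law of $F_u(x)$, for uniform $x$, is invariant under $G$. It therefore suffices to bound $\Pr_g[g\varphi\subseteq Y]$ for a fixed $Y$. Expose $g$ on the edges of $\varphi$ one at a time. The second endpoint of the $r$-th edge has at least $f-2r+1\ge f/2$ equally likely images, and at most one of them completes an edge of $Y$. This proves~\eqref{eq:mu}.

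Take $d$ and $\kappa$ from Theorem~\ref{thm:moo} with $\rho=(1-\eta)^2$ and $\xi=(2/f)^f/|\Phi|$. Call $w$ \emph{good} if $\Inf_l^{\le d}(h_{w,\varphi})\le\kappa$ for all $l$ and all $\varphi\in\Phi$. Note that $2/(1+\rho)\ge1+\eta$. For a good $w$ and $1\le t\le f/4$, summing over $t$-matchings gives
\[
 \E_z\sum_\varphi\nu_{w,z}(\varphi)^2
 =\sum_\varphi\E[h_{w,\varphi}\cdot T_\rho h_{w,\varphi}]
 \le\sum_\varphi\mu_{w,\varphi}^{1+\eta}+|\Phi|\xi
 \le2\binom ft\Bigl(\frac2f\Bigr)^{\eta t}.
\]
This is~\eqref{eq:hyp}. By Lemma~\ref{lem:comp}, the payoff conditioned on a good $w$ is at most $\eps/2$.

It remains to bound the fraction $\zeta$ of vertices $w$ that are not good. Label each such $w$ by an $l$ with $\Inf_l^{\le d}(h_{w,\varphi})>\kappa$ for some $\varphi\in\Phi$. By convexity, at least a $\kappa/2$-fraction of its neighbors $u$ have $\Inf_{\theta_{wu}(l)}^{\le d}(h_{u,\varphi})\ge\kappa/2$.

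Label each $u$ by a uniform choice among the coordinates that have degree-$d$ influence at least $\kappa/2$ on some $h_{u,\varphi}$. There are at most $2d|\Phi|/\kappa$ such coordinates. Label all remaining vertices arbitrarily. The expected fraction of satisfied edges is at least $\zeta\kappa^2/(4d|\Phi|)$.

Set $\delta=\eps\kappa^2/(8d|\Phi|)$, which does not depend on $L$. If the value is at most $\delta$, then $\zeta\le\eps/2$, and the payoff is at most $\eps$. This proves Lemma~\ref{lem:game}.

\section{From Cycle Games to Medians}\label{sec:med}

In this section we prove Lemma~\ref{lem:med}. First replace the game by $K$ disjoint copies of itself. This preserves the hypotheses of both parts of the lemma. Let $E$ be the resulting list of constraints and put $k=\lceil1/\eps\rceil$. A cycle is \emph{short} if its length is at most $k$. Let $N\ge k$ be a constant, depending on $f$ and $\eps$, to be chosen below.

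\subsection{Construction and completeness}

Let $C=E\times[N]\times\{0,1\}$, and call the last coordinate the \emph{side}. For a constraint $e=(x,y,g)$, the element $(e,j,0)$ belongs to the \emph{cloud} $(x,0)$, and $(e,j,1)$ belongs to the cloud $(y,1)$. These two elements are \emph{twins}. The clouds partition $C$, and every nonempty cloud has at least $N$ elements.

The point set is $C\times\Sigma$, so $n=2N|E|f$. The \emph{fiber} of $v\in C$ is $\{v\}\times\Sigma$. The set $A$ consists of the $\Sigma^+$ points on side $0$ and the $\Sigma^-$ points on side $1$, and $B$ consists of the rest. Each copy of the original game gives one layer.

A \emph{placement} is a permutation $\sigma$ of $C$ that preserves every cloud. We call elements of its domain \emph{slots} and elements of its range \emph{sites}. The matching $\pi_\sigma$ has the edges
\[
 \bigl\{(\sigma(e,j,0),a),\ (\sigma(e,j,1),g(a))\bigr\}
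 \qquad\text{for }e=(x,y,g)\in E,\ j\in[N],\ a\in\Sigma.
\]
It is layered. Sites that hold twin slots are called \emph{partners}. The inputs will be the matchings $\pi_\sigma$ for a list of placements chosen in Section~\ref{sec:derand}.

Given a labeling by crossing matchings, let $X$ contain a copy of $Y_x$ in every fiber of the clouds $(x,0)$ and $(x,1)$. Then $X$ is layered. For every placement, every satisfied constraint $e$ and every $j$, the fibers of $\sigma(e,j,0)$ and $\sigma(e,j,1)$ carry $f$ cycles. Hence $\cyc(X,\pi_\sigma)\ge c|E|Nf=cn/2$, which proves the first part of the lemma.

\subsection{Analysis of a random placement}

Assume from now on that every mixed labeling has payoff at most $\eps$. Let $S_X(\sigma)$ be the number of short cycles of $X\cup\pi_\sigma$.

\begin{lemma}\label{lem:random}
If $N$ is large enough in terms of $f$ and $\eps$, then $\E S_X(\sigma)\le\frac52\eps n$ for every perfect matching $X$, where $\sigma$ is a uniform placement.
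\end{lemma}

\begin{proof}
Let $H$ be the graph on sites in which two sites are adjacent if $X$ joins their fibers. Its degrees are at most $2f$. Put $T=4fk+2$.

\paragraph{Explorations.} The following random procedure starts from a \emph{root} site $v$ and builds a partial placement as it goes. For each $a\in\Sigma$ in turn, follow the alternating walk that leaves $(v,a)$ along $X$. Stop when it returns to the fiber of $v$ or has used $k$ edges of $X$.

Whenever the walk needs a $\pi$-edge at a site $v'\ne v$ that has no partner yet, \emph{draw} a uniform slot from the cloud of $v'$. Then draw a uniform site $v''$ from the cloud of the twin of that slot. Place the slot at $v'$ and its twin at $v''$. Both draws are made from the entire cloud. If $v''$ has already been visited, abort.

If the procedure does not abort, consider the pairs $\{a,b\}$ for which the walk from $(v,a)$ returns at $(v,b)$. They are the ends of disjoint alternating paths, so they form a partial matching on $\Sigma$. Extend it by a fixed rule to $Y(v)\in\M$. If the procedure aborts, let $Y(v)$ be a fixed matching.

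Let $\nu_{x,b}$ be the law of $Y(v)$ for a uniform $v$ in the cloud $(x,b)$, chosen arbitrarily if that cloud is empty. Define a mixed labeling by $\nu_x=\frac12(\nu_{x,0}+\nu_{x,1})$.

\paragraph{Two independent explorations.} Fix $e=(x,y,g)$ and $j\in[N]$. Draw independent uniform sites $v$ from $(x,0)$ and $\bar v$ from $(y,1)$, and run independent explorations from them. Count the roots as drawn sites and $(e,j,0)$ as a drawn slot. Altogether at most $T$ sites and at most $T$ slots are drawn.

An exploration takes at most $T$ steps along $X$. Each of its steps along a $\pi$-edge leads to a drawn site or to a site visited earlier. So, at all times, every site it has visited is within $H$-distance $T$ of a site it has drawn.

Say that a \emph{collision} occurs if two draws give sites within $H$-distance $2T$, or give slots that are equal or twins. Given the past, each draw is uniform on a set of at least $N$ elements. Hence
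\[
 \Pr[\text{collision}]\le T^2\bigl((2f+1)^{2T}+2\bigr)/N\le\eps/2
\]
for large $N$. Until a collision occurs, neither exploration aborts, no slot or site is used twice, and the two explorations visit disjoint sets of sites.

A uniform placement can be revealed in the same order. First reveal the sites of $(e,j,0)$ and $(e,j,1)$. Then reveal the slot at a site, and the site of its twin, whenever a walk needs them. Each revealed value is uniform among the unused elements of its cloud, which is the law of our draw conditioned on being unused. We can therefore couple $\sigma$ with the explorations so that, if there is no collision, $\sigma(e,j,0)=v$, $\sigma(e,j,1)=\bar v$, and $\sigma$ extends both partial placements.

\paragraph{Counting cycles.} Suppose that there is no collision. Take a short cycle of $X\cup\pi_\sigma$ that uses a $\pi_\sigma$-edge between the fibers of $v$ and $\bar v$, and delete all such edges from it. What remains are paths that begin and end with $X$-edges. Their ends lie in these two fibers, and their interior points do not.

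A path starting in the fiber of $v$ is one of the walks explored from $v$. That exploration never visits $\bar v$. So the path ends in the fiber of $v$, and its ends are matched by $Y(v)$. The same holds for $\bar v$. After identifying $(v,a)$ with $(\bar v,g(a))$, our cycle becomes a cycle of $gY(v)\cup Y(\bar v)$, and distinct cycles remain distinct.

If there is a collision, we use the trivial bound of $2f$ on the number of cycles through the $2f$ edges of $(e,j)$. The matchings $Y(v)$ and $Y(\bar v)$ are independent, with laws $\nu_{x,0}\le2\nu_x$ and $\nu_{y,1}\le2\nu_y$. So the expected number of short cycles that use an edge of $(e,j)$ is at most
\[
 4\,\E_{Y\sim\nu_x,\,Y'\sim\nu_y}\cyc(gY,Y')+\eps f .
\]
Every cycle uses an edge of some $(e,j)$. Summing over these pairs gives $\E S_X(\sigma)\le5\eps N|E|f=\frac52\eps n$.
\end{proof}

\subsection{Choosing the inputs}\label{sec:derand}

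A \emph{pattern} is the restriction of a placement to at most $2k$ slots. The number $P$ of patterns is polynomial in $n$. A short cycle uses the edges of a set $D$ of at most $2k$ slots, closed under taking twins. The number of short cycles with a given $D$ is determined by $X$ and $\sigma|_D$. Hence
\[
 S_X(\sigma)=\sum_{\text{patterns }\psi}w_X(\psi)\,\mathbf 1[\psi\subseteq\sigma],\qquad0\le w_X(\psi)\le n.
\]
Let $p_\psi$ be the probability that a uniform placement extends $\psi$, and put $m=n^2P^3$. For independent uniform placements $\sigma_1,\dots,\sigma_m$, the quantity
\[
 \Psi=\sum_\psi\Bigl(\sum_{r=1}^m\mathbf 1[\psi\subseteq\sigma_r]-mp_\psi\Bigr)^2
\]
has expectation at most $mP$. After some values of the placements have been fixed, the placements are still independent, and each conditional probability of $\psi\subseteq\sigma_r$ is zero or an explicit product. So the conditional expectation of $\Psi$ is computable in polynomial time. The method of conditional expectations now finds placements with $\Psi\le mP$.

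We output $\pi_r=\pi_{\sigma_r}$ for $r\in[m]$. The frequency of each pattern $\psi$ among these placements is within $\sqrt{P/m}=1/(nP)$ of $p_\psi$. Therefore, for all $X$ simultaneously, the average of $S_X(\sigma_r)$ is within $1$ of $\E S_X(\sigma)$. At most $n/k\le\eps n$ cycles are not short, and $1\le\eps n$. By Lemma~\ref{lem:random},
\[
 \frac1m\sum_r\cyc(X,\pi_r)\le\tfrac52\eps n+1+\eps n\le5\eps n .
\]
This proves Lemma~\ref{lem:med}.

\section{Hardness for the Four Distances}\label{sec:metrics}

Apply Theorem~\ref{thm:gap} with a small $\eps>0$ and $K=\lceil1/\eps\rceil$. For each distance we construct inputs with the following gap, where $\lambda=1/2$ for block interchanges and $\lambda=1$ otherwise.
\begin{itemize}
\item[(Y)] If the star value is at least $c$, some solution is within distance $\lambda(1-c/2+O(\eps))n$ of every input.
\item[(N)] If the value is at most $\delta$, every solution has average distance at least $\lambda(1-O(\eps))n$ to the inputs.
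\end{itemize}

\subsection{Cayley and DCJ}

Layered matchings are rankings, with positions $A$ and items $B$. Since $\dist_C=n-\cyc$, Theorem~\ref{thm:gap} gives (Y) and (N) directly.

For DCJ, pair the $2n$ points into genes arbitrarily. The distance is again $n-\cyc$. The second part of Theorem~\ref{thm:gap} covers all perfect matchings, and thus all genomes with circular chromosomes.

\subsection{Reversals and block interchanges}

As in~\cite{Cap}, we pass from matchings to permutations. Here the layers keep the error small.

Form $n$ genes by pairing the points of $B$ in layer $i$, as tails, with the points of $A$ in layer $i+1\pmod K$, as heads. A layered matching $\pi$ joins heads to tails. It therefore arranges the genes into positively oriented circular chromosomes, along which consecutive adjacencies lie in consecutive layers. Each chromosome has at least $K$ genes, so there are at most $n/K$ chromosomes.

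Cut each chromosome once and concatenate the pieces. This gives a permutation $p(\pi)$ with all genes positive. The matching $J(p(\pi))$ omits at most $n/K$ edges of $\pi$, and it has at most $n/K+1$ \emph{new} edges that are not in $\pi$. The inputs are $p(\pi_1),\dots,p(\pi_m)$.

\paragraph{Proof of (N).} Let $q$ be any signed permutation. Delete the two frame edges of $J(q)$ and join the two freed gene ends, obtaining a perfect matching $X$ on $A\cup B$. A cycle of $J(q)\cup J(p(\pi_i))$ that avoids these frame edges and the new edges of $J(p(\pi_i))$ is a cycle of $X\cup\pi_i$. Hence
\[
 \cyc(J(q),J(p(\pi_i)))\le\cyc(X,\pi_i)+n/K+3 .
\]
Since $n\ge K$, the error is $O(\eps n)$. Now (N) follows from~\eqref{eq:bi} and the lower bound in~\eqref{eq:rev}.

\paragraph{Proof of (Y).} Let $X$ be the layered matching from Theorem~\ref{thm:gap}, and put $q=p(X)$ and $p=p(\pi_i)$. The cuts destroy at most $2n/K$ cycles, so
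\[
 \cyc(J(p),J(q))\ge\cyc(X,\pi_i)-2n/K\ge(c/2-O(\eps))n .
\]
By~\eqref{eq:bi}, this proves (Y) for block interchanges.

For reversals we must also bound $h(p,q)$. Consider nontrivial cycles with pairwise disjoint spans in $p$. At most $n/K+1$ of them contain a new edge of $J(q)$. At most $n/K+1$ of them have a new edge of $J(p)$ in their span.

Each remaining cycle is a cycle of $X\cup\pi_i$, so it lies in one layer. Being nontrivial, it contains two adjacencies of $p$ from that layer. No new edge of $J(p)$ lies between them, so their positions differ by a positive multiple of $K$. Its span thus contains at least $K+1$ of the $n+1$ adjacencies of $p$, and there are at most $n/K$ such cycles.

Altogether $h(p,q)\le3n/K+2=O(\eps n)$, and the upper bound in~\eqref{eq:rev} gives (Y).

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:uncond}]
An average is at most a maximum. So (Y) and (N) give a gap of
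\[
 \frac{1-O(\eps)}{1-c/2+O(\eps)}
\]
for both the median and the center. They remain valid if $\delta$ is decreased, so we may assume $\delta\le\eps$. Under the UGC we take $c=1-2\delta$, and the gap tends to $2$ as $\eps\to0$. By Theorem~\ref{thm:bk} we may take $c=1/2-\delta$ unconditionally, and the gap tends to $4/3$.
\end{proof}

\end{document}
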